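\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vh}{\mathbf h}
\newcommand{\vj}{\mathbf j}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}

\begin{document}

\begin{center}\Large\bf
Universality at the origin of the spectrum,\\ uniformly in the exponent and in the size of the window
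\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the eigenvalues near the origin in the unitary ensembles
$Z_n^{-1}|\det M|^{2\alpha}e^{-n\tr V(M)}dM$ when the equilibrium density is
positive there. Kuijlaars and Vanlessen showed that they are described by a
Bessel kernel if $V$ is real analytic, $\alpha$ is fixed, and the distance to the
origin is $O(1/n)$. We prove that, after a conformal change of variable, their
error bound holds on an interval of fixed length, uniformly for
$-1/2<\alpha\le\varepsilon n$, and with $V$ analytic only near the origin. We deduce
that the eigenvalues in $(-r,r)$ are within total variation distance $C(r+1/n)$ of
a transformed Bessel process, with one constant $C$ for all $\alpha>-1/2$. The order
$r$ is optimal. The proof uses the Riemann--Hilbert problem for orthogonal
polynomials, but it needs no parametrix other than the one at the origin.
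\end{abstract}

\section{Introduction}

This paper is about the eigenvalues near the origin of a random $n\times n$
Hermitian matrix with distribution
\begin{equation}\label{ens}
 \frac1{Z_n}|\det M|^{2\alpha}e^{-n\tr V(M)}dM,\qquad \alpha>-1/2 .
\end{equation}
Let $p_{j,n}(x)=\gamma_{j,n}x^j+\cdots$, $\gamma_{j,n}>0$, be the orthonormal polynomials for the weight
$w_n(x)=|x|^{2\alpha}e^{-nV(x)}$. The eigenvalues form a determinantal point process with kernel
\begin{equation}\label{Kn}
 K_n(x,y)=\sqrt{w_n(x)w_n(y)}\,k_n(x,y),\qquad k_n(x,y)=\sum_{j=0}^{n-1}p_{j,n}(x)p_{j,n}(y).
\end{equation}
To describe its limit we use the entire vector valued function
\[
 \vj(\zeta)=\frac{\zeta^{1/2-\alpha}}{\sqrt2}
 \begin{pmatrix}J_{\alpha+1/2}(\zeta)\\ J_{\alpha-1/2}(\zeta)\end{pmatrix},
\]
and for real $\xi,\eta\neq0$ we put
\begin{equation}\label{Bessel}
 \vb_\alpha(\xi)=|\xi|^\alpha\,\vj(\xi),\qquad
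 \B_\alpha(\xi,\eta)=\frac{\det(\vb_\alpha(\xi),\vb_\alpha(\eta))}{\xi-\eta}.
\end{equation}
The determinantal process on $\R$ with kernel $\B_\alpha$ will be called the Bessel
process. For $\alpha=0$ it is the sine process of intensity $1/\pi$.

Following work of Akemann et al.\ \cite{ADMN} and of Kanzieper and Freilikher \cite{KF},
Kuijlaars and Vanlessen \cite{KV} proved that
\begin{equation}\label{KV}
 \frac1{n\psi(0)}K_n\Big(\frac u{n\psi(0)},\frac v{n\psi(0)}\Big)
 =\pi\B_\alpha(\pi u,\pi v)+O\Big(\frac{u^\alpha v^\alpha}n\Big).
\end{equation}
Here $V$ is real analytic, its equilibrium density $\psi$ is positive at the
origin, $\alpha$ is fixed, and $u,v>0$ are bounded. Since then, critical points and
edges at the origin have been treated in \cite{CKV,IKO}. Analyticity has been
removed for $\alpha=0$ in \cite{LL,MM}, and for measures that do not vary with $n$ in
\cite{Danka,ELW}. The analogous limit for $\beta$-ensembles is discussed in \cite{HP}.
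These results concern a fixed exponent and a bounded number of eigenvalues.

Less is known beyond that regime. For $\alpha=0$ and convex analytic $V$, global
asymptotics of $K_n$ are given in \cite{KSSV}. Eigenvalue counts on mesoscopic
arcs of the circular ensemble are compared in total variation in \cite{Meckes}. A
growing exponent opens a gap at the origin, and the hard edge behavior turns
into soft edge behavior. This has been studied for the Laguerre weight and its limiting kernel
\cite{Temme,BF,DMT}.

Our aim is to show that, for general $V$, the Bessel process describes every window of length
$o(1)$, whatever the dependence of $\alpha$ on $n$. We assume that
\begin{align}
 &V:\R\to\R\text{ is continuous, and real analytic near the origin},\label{V1}\\
 &V(x)/\log(1+x^2)\to+\infty\quad\text{as }|x|\to\infty,\label{V2}\\
 &\text{the origin is an interior point of }S,\text{ and }\psi(0)>0.\label{V3}
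\end{align}

In \eqref{V3}, $S$ is the support of the equilibrium measure $\mu$, the probability measure that minimizes
$\iint\log|x-s|^{-1}d\mu(x)d\mu(s)+\int V d\mu$. The set $S$ is compact and the
potential $U(z)=\int\log|z-s|\,d\mu(s)$ is continuous. After adding a constant to $V$ we have
\begin{equation}\label{EL}
 2U\le V\ \text{ on }\R,\qquad 2U=V\ \text{ on }S,
\end{equation}
see \cite[Chapter I]{ST}. By Schwarz reflection, $\mu$ has an analytic density $\psi$ near the origin, and for small $z$ with $\Im z\ge0$,
\begin{equation}\label{f0}
 U(z)-\tfrac12\Re V(z)=\Im f_0(z),\qquad f_0(z)=\pi\int_0^z\psi(s)\,ds .
\end{equation}
We fix $0<\delta\le1/4$ so that $[-2\delta,2\delta]\subset S$, the functions $V$ and $f_0$ are analytic in
a neighborhood of $|z|\le2\delta$, and $|f_0'-\pi\psi(0)|\le\pi\psi(0)/4$ there.

The main theorem reads as follows. We write $|\cdot|$ also for the Euclidean norm.

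\begin{theorem}\label{thm1}
Assume \eqref{V1}--\eqref{V3}. There are $\varepsilon,C,n_0>0$, depending only on $V$, such
that the following holds for all $n\ge n_0$ and $-1/2<\alpha\le\varepsilon n$.

{\rm(a)} There is a conformal map $f=f_{n,\alpha}$ of the disk $|z|<\delta$, real on the real line,
with $f(0)=0$ and $|f'-\pi\psi(0)|\le\pi\psi(0)/2$, such that $F=nf$ satisfies
\begin{equation}\label{main}
 \Big|K_n(x,y)-\sqrt{F'(x)F'(y)}\;\B_\alpha(F(x),F(y))\Big|
 \le C\,|\vb_\alpha(F(x))|\,|\vb_\alpha(F(y))|
\end{equation}
for all real $x,y$ with $0<|x|,|y|\le\delta/4$. If $n\to\infty$ and $\alpha/n\to0$, then $f_{n,\alpha}\to f_0$ uniformly.

{\rm(b)} Let $V$ be real analytic on $\R$. Put $t=\max(\alpha,0)/n$, and let $\mu_t$ be the
equilibrium measure for $V(x)-2t\log|x|$. Then one can take for $f$ the conformal map $f_t$ determined by
\begin{equation}\label{ft}
 \int_0^xd\mu_t=\frac1\pi\int_0^{f_t(x)}\sqrt{(1-t^2/\xi^2)_+}\;d\xi,\qquad -\delta<x<\delta,
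\end{equation}
and $|f_t-f_0|\le Ct$ in the disk.
\end{theorem}

\begin{remark}
Part (b) has exactly the hypotheses of \cite{KV}, so singular points elsewhere in
the spectrum are allowed. It contains \eqref{KV}. Indeed, for fixed $\alpha$ we have
$F(u/(n\psi(0)))=\pi u(1+O(1/n))$ for bounded complex $u$, and
$|\xi\eta|^{-\alpha}\B_\alpha(\xi,\eta)$ extends to an entire function.
\end{remark}

The second theorem compares the point processes themselves, and has no restriction on $\alpha$. For a
continuous strictly increasing function $F$ on $[-r,r]$ with $F(0)=0$, let $d_{n,\alpha}(r;F)$ be
the total variation distance between the laws of two random subsets of $(-r,r)$. The
first is the set of eigenvalues of \eqref{ens} in this interval. The second is the preimage under $F$
of the Bessel process with parameter $\alpha$.

\begin{theorem}\label{thm2}
{\rm(a)} Assume \eqref{V1}--\eqref{V3}. Let $F$ be as in Theorem \ref{thm1} when that theorem
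applies, and $F=nf_0$ otherwise. There are $r_0,C>0$, depending only on $V$, such that
\begin{equation}\label{TV}
 d_{n,\alpha}(r;F)\le C\Big(r+\frac1n\Big)\qquad\text{for all }n\ge1,\quad\alpha>-\tfrac12,\quad0<r\le r_0 .
\end{equation}

{\rm(b)} Let $V(x)=x^2/2$. There is $c>0$ such that for every fixed $\alpha>-1/2$, every
$0<r<1$, and every sequence of maps $F_n$,
\[
 \liminf_{n\to\infty}d_{n,\alpha}(r;F_n)\ge cr .
\]
\end{theorem}

Thus any statistic of $o(n)$ eigenvalues closest to the origin has asymptotically the same
law as for the Bessel process, as long as $\alpha=o(n)$. By part (b), no change of variable extends this to a positive
fraction of the eigenvalues or improves the order $r$ in \eqref{TV}. We prove the lower
bound only for the Gaussian potential, and we do not remove the analyticity of $V$ near the origin.

\medskip

Like \cite{DKMVZ,KV}, we start from the Riemann--Hilbert (RH) problem of Fokas, Its and Kitaev
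\cite{FIK}, and compare its solution with the Bessel model of \cite{Van,KV}. The
quotient of the two is analytic near the origin, and as in \cite{KV} the error term comes from a bound on
this quotient. There the bound is obtained from a steepest descent analysis in the whole
plane. This is not available here, since $V$ may be rough away from the origin, and since a growing
$\alpha$ perturbs the singular points of an analytic $V$. Instead, we choose the conformal
map so that the polynomials and the model have the same size on one circle, and apply the maximum principle.

Section \ref{sec2} introduces the RH problem and gives first estimates. Section \ref{sec3} sharpens
them near the real line. Section \ref{sec4} constructs the parametrix near the origin, and Section
\ref{sec5} identifies the conformal map for real analytic $V$. The theorems are proved in Sections \ref{sec6} and \ref{sec7}.

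Unless stated otherwise, the constants $C,c>0$ and those implied by $O$ and $\asymp$ depend only on $V$. In
Sections \ref{sec2}--\ref{sec6}, limits are taken as $n\to\infty$ and $\alpha/n\to0$. A statement that holds for
large $n$ along every such sequence holds for all $n\ge n_0$ and $\alpha\le\varepsilon n$, with suitable $n_0$ and $\varepsilon$.
We use this without further comment. We write
\[
 t=\max(\alpha,0)/n,\qquad \lambda(z)=\log(1/|\Im z|).
\]

\section{Associated RH problem and first estimates}\label{sec2}

\subsection{Associated RH problem}

Let $\vp=(p_1,p_2)^T=(\gamma_{n-1,n}/\gamma_{n,n})^{1/2}(p_{n,n},p_{n-1,n})^T$. The Christoffel--Darboux formula is
\begin{equation}\label{CD}
 \det(\vp(z),\vp(s))=(z-s)k_n(z,s).
\end{equation}
Write $I(\va)=\Im(a_1\bar a_2)$ for $\va\in\C^2$. Then $I(\vp(z))=k_n(z,\bar z)\Im z$, so $p_1/p_2$ maps the upper
half-plane into itself. Multiplication of $\vp$ by a matrix in $SL(2,\R)$ preserves \eqref{CD}. We use
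this freedom to arrange that $p_1(i)/p_2(i)=i$. Then we put
\[
 \vq(z)=\frac1{2\pi i}\int_\R\frac{\vp(s)w_n(s)}{s-z}\,ds,\qquad Y=(\vp,\vq).
\]
Up to a constant left factor, $Y$ is the matrix of \cite{FIK}. We need only the local conditions of its RH problem.

\subsubsection*{RH problem for $Y$ near the origin:}
\begin{enumerate}
\item[(a)] $Y$ is analytic in $\C\setminus\R$.
\item[(b)] $Y_+(x)=Y_-(x)\begin{pmatrix}1&w_n(x)\\0&1\end{pmatrix}$ for $0<|x|<2\delta$, with continuous boundary values.
\item[(c)] As $z\to0$, the first column is bounded and the second is $o(1/|z|)$.
\end{enumerate}
From \eqref{CD}, the reproducing property and the definition of $\vq$ we also have
\begin{equation}\label{detY}
 \det Y=\frac i{2\pi},\qquad \overline{\vq(\bar z)}=-\vq(z).
\end{equation}

\begin{lemma}\label{lem:pq}
For $\Im z>0$,
\begin{gather}
 2k_n(z,\bar z)\Im z\le|\vp(z)|^2\le(1+|z|^2)k_n(z,\bar z),\label{pk}\\
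 \frac1{2\pi}\le|\vp(z)|\,|\vq(z)|\le\frac{1+|z|^2}{2\pi\Im z}.\label{pq}
\end{gather}
\end{lemma}

\begin{proof}
The Schwarz--Pick lemma for $p_1/p_2$, which fixes $i$, gives
\begin{equation}\label{SP}
 \frac{\Im z}{1+|z|^2}\le\frac{I(\vp(z))}{|\vp(z)|^2}\le\frac12,
\end{equation}
and this is \eqref{pk}. The lower bound in \eqref{pq} follows from \eqref{detY}.

Let $\phi(s)=1/(s-z)$, and let $\Pi$ be the orthogonal projection of $L^2(w_n)$ onto the polynomials of degree less than $n$.
Using $s-s'=(s-z)-(s'-\bar z)+2i\Im z$, we find
\[
 4\pi^2I(\vq(z))=\frac1{2i}\iint\frac{(s-s')k_n(s,s')}{(s-z)(s'-\bar z)}w_n(s)w_n(s')\,ds\,ds'
 =\big(\|\Pi\phi\|^2-\|\phi\|^2\big)\Im z\le0 .
\]
For unit vectors we have $|\det(\va,\va')|\ge I(\va)-I(\va')$. Indeed, the left side is the chordal
distance between $a_1/a_2$ and $a_1'/a_2'$ on the Riemann sphere of diameter one, and $I$ is a Cartesian
coordinate on that sphere. Apply this to $\vp/|\vp|$ and $\vq/|\vq|$, and use \eqref{detY} and \eqref{SP}.
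\end{proof}

\subsection{First estimates}

For $|z|<2\delta$ and $\Im z>0$, we measure the size of the weighted polynomials by
\begin{equation}\label{L}
 L(z)=\log|\vp(z)|+\alpha\log|z|-\frac n2\Re V(z).
\end{equation}

\begin{lemma}\label{lem:root}
We have $L/n\to\Im f_0$ locally uniformly in this half-disk. Moreover, $|L|\le Cn+C\lambda$ on its part where $|z|\ge\delta/2$.
\end{lemma}

\begin{proof}
By \eqref{pk} it is enough to estimate
\begin{equation}\label{extremal}
 k_n(z,\bar z)=\max\Big\{|P(z)|^2:\ \deg P<n,\ \int|P|^2w_n=1\Big\}.
\end{equation}
Let $P$ be as in \eqref{extremal}, let $x\in S$, and let $\eta>0$ be small. By the Remez inequality
\cite[Section 5.1]{BE}, $|P|\ge\frac12e^{-Cn\sqrt\eta}|P(x)|$ on a subset of $[x-\eta,x+\eta]$ of measure $4\eta^2$.
At least half of this subset lies in $|s|\ge\eta^2$, where $|s|^{2\alpha}\ge e^{-o(n)}$. Since $V$ is continuous
and $\eta$ is arbitrary, $|P|\le e^{nV/2+o(n)}$ uniformly on $S$. By \eqref{EL} and the maximum principle,
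\begin{equation}\label{BW}
 k_n(z,\bar z)\le e^{2nU(z)+o(n)}\qquad\text{uniformly in }\C .
\end{equation}

Next take monic polynomials $P_n$ of degree $n-2$, with zeros in $S$, whose normalized zero counting
measures tend to $\mu$. Then $n^{-1}\log|P_n|\to U$ locally uniformly off $\R$. Since $U$ is continuous,
Hartogs' lemma gives $|P_n|\le e^{nU+o(n)}$ on $S$, and hence in $\C$. By \eqref{V2} and \eqref{EL},
$\int x^2|P_n|^2w_n\le e^{o(n)}$. Testing \eqref{extremal} with a multiple of $zP_n(z)$ gives the reverse of
\eqref{BW} locally uniformly off $\R$. Testing with a multiple of $z$ gives $k_n(z,\bar z)\ge e^{-Cn}$ for $|z|\ge\delta/2$.
\end{proof}

\section{Estimates near the real line}\label{sec3}

Lemma \ref{lem:root} determines $L$ up to $o(n)$. We now show that $L$ is smooth up to a bounded error,
apart from a logarithmic loss at the real line. A function $g$ is called odd if $g(\bar z)=-g(z)$.

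\begin{proposition}\label{prop:g}
There are smooth odd real functions $g=g_{n,\alpha}$ on the circle $|z|=\delta$ such that $g\to\Im f_0$ in $C^2$ and
\begin{equation}\label{Lg}
 |L(z)-ng(z)|\le C\lambda(z),\qquad |z|=\delta,\ \Im z>0 .
\end{equation}
\end{proposition}

\begin{proof}
We first work in the disk $D=\{|z-x_0|<\delta/2\}$, where $x_0=\pm\delta$, and write $z=x+iy$. The function $\sqrt{w_n}$
continues analytically from the real line to $D$. By the jump relation, the vector
\[
 \ve=\vq/\sqrt{w_n}\quad(y>0),\qquad \ve=\vq/\sqrt{w_n}+\vp\sqrt{w_n}\quad(y<0)
\]
is analytic in $D$. Put $\ve^*(z)=\overline{\ve(\bar z)}$. By \eqref{detY},
\begin{equation}\label{ee}
 \ve+\ve^*=\vp\sqrt{w_n},\qquad |\det(\ve,\ve^*)|=\frac1{2\pi}.
\end{equation}
So $\varphi=\log|\ve|$ is smooth and subharmonic, and
\[
 s(z):=\varphi(z)+\varphi(\bar z)\ge-\log2\pi .
\]
The main point is to bound $s$ from above.

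\smallskip\noindent\emph{Step 1: the Riesz measure of $\varphi$ is small.}
For $y>0$ we have $\varphi=-L+O(\lambda)$ by \eqref{pq}, and $\Im f_0>0$. Lemma \ref{lem:root} and \eqref{ee} therefore give
$\varphi/n\to-\Im f_0$ locally uniformly in $D\setminus\R$, and $|\varphi|\le Cn+C\lambda$. Hence the convergence also holds in $L^1(D)$.
Let $\sigma$ be the Riesz measure of $\varphi$ restricted to $D'=\{|z-x_0|<\delta/4\}$. As the limit is harmonic, $\sigma$ has mass $o(n)$, and
\[
 \varphi(z)=H(z)+\int\log|z-\zeta|\,d\sigma(\zeta),\qquad z\in D',
\]
where $H$ is harmonic and $H/n\to-\Im f_0$ locally uniformly, with derivatives.

\smallskip\noindent\emph{Step 2: two good vertical lines.}
Put $\rho=\delta/8$ and
\[
 \Gamma(x,\zeta)=\sup_{y>0}\frac1y\left|\log\frac{|x-iy-\zeta|}{|x+iy-\zeta|}\right| .
\]
Since $\Re f_0'\ge c$, we have for $|x-x_0|\le\rho$ and $0<y\le\rho$,
\begin{equation}\label{odd}
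 \varphi(\bar z)-\varphi(z)\ge y\Big(cn-\int\Gamma(x,\zeta)\,d\sigma(\zeta)\Big).
\end{equation}
For real $\zeta$ we have $\Gamma=0$. For non-real $\zeta$, translation and scaling show that $\int_\R\Gamma(x,\zeta)dx$ does not depend on $\zeta$. It is finite because
\[
 \Gamma(x,i)=\sup_{y>0}\frac1{2y}\log\Big(1+\frac{4y}{x^2+(y-1)^2}\Big)
 \le\min\Big\{\frac2{x^2},\ 8+\log\Big(1+\frac2{x^2}\Big)\Big\};
\]
for the second bound, treat $y\le1/2$ and $y\ge1/2$ separately. Thus $\iint\Gamma\,d\sigma\,dx=o(n)$. So there are
points $x_\pm$ with $\rho/2\le\pm(x_\pm-x_0)\le\rho$ at which the bracket in \eqref{odd} is at least one.

\smallskip\noindent\emph{Step 3: $s$ is bounded.}
Consider the rectangle $x_-\le x\le x_+$, $|y|\le\rho$. On the upper half of its boundary we have
$|\ve|\le e^{-y}|\ve^*|$, by Step 2 on the vertical sides and by Step 1 on the top. Hence
$(1-e^{-y})|\ve^*|\le|\vp\sqrt{w_n}|$ there, by \eqref{ee}, and
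\[
 e^{s}=|\ve|\,|\ve^*|\le\frac{|\vp|\,|\vq|}{1-e^{-y}}\le\frac C{y^2}.
\]
Since $s(\bar z)=s(z)$, the subharmonic function $s+2\log|(z-x_-)(z-x_+)|$ is at most $C$ on the whole
boundary, and so also inside. Therefore $|s|\le C$ on the closure of $D''=\{|z-x_0|<\rho/4\}$.

\smallskip\noindent\emph{Step 4: construction of $g$.}
Let $\tilde\varphi$ be the harmonic function in $D''$ with the boundary values of $\varphi$. Then
$\tilde\varphi(z)+\tilde\varphi(\bar z)=O(1)$. So the values of $\tilde\varphi-\varphi\ge0$ at $z$ and $\bar z$ have a bounded sum, and
$\varphi=\tilde\varphi+O(1)$. The odd harmonic function
$g^{x_0}(z)=(\tilde\varphi(\bar z)-\tilde\varphi(z))/(2n)$ thus satisfies $\varphi=-ng^{x_0}+O(1)$. It follows that
$L=ng^{x_0}+O(\lambda)$ in the upper half of $D''$. By Step 1, $g^{x_0}\to\Im f_0$ in $L^1(D'')$, hence locally uniformly with derivatives.

In the upper half-plane, $|p_1+ip_2|^2=|\vp|^2+2I(\vp)$ lies between $|\vp|^2$ and $2|\vp|^2$. Replacing $|\vp|$ by
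$|p_1+ip_2|$ in \eqref{L} gives a harmonic function $n\tilde g=L+O(1)$. By Lemma \ref{lem:root},
$\tilde g\to\Im f_0$ locally uniformly with derivatives. We glue $g^{-\delta}$, $\tilde g$ and $g^{\delta}$ on the upper semicircle by
a fixed partition of unity, and take the odd extension.
\end{proof}

\section{Parametrix near the origin}\label{sec4}

\subsection{The model RH problem}

For $\Im\zeta>0$ define
\[
 \vh(\zeta)=\frac{\zeta^{\alpha+1/2}}{2\sqrt2}
 \begin{pmatrix}H^{(1)}_{\alpha+1/2}(\zeta)\\ H^{(1)}_{\alpha-1/2}(\zeta)\end{pmatrix},
 \qquad \vh(\bar\zeta)=-\overline{\vh(\zeta)},\qquad \Psi=(\vj,\vh).
\]
This is the model of \cite{Van,KV} before the opening of lenses. We have $\Re H^{(1)}_\nu(\xi)=J_\nu(\xi)$ and
$H^{(1)}_\nu(e^{\pi i}\xi)=-e^{-\pi i\nu}\overline{H^{(1)}_\nu(\xi)}$ for $\xi>0$. Together with the Wronskian and the behavior at zero
\cite[Chapter 9]{AS}, these formulas give $\det\Psi=i/(2\pi)$ and the following properties.

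\subsubsection*{RH problem for $\Psi$:}
\begin{enumerate}
\item[(a)] $\Psi$ is analytic in $\C\setminus\R$.
\item[(b)] $\Psi_+(\xi)=\Psi_-(\xi)\begin{pmatrix}1&|\xi|^{2\alpha}\\0&1\end{pmatrix}$ for real $\xi\neq0$.
\item[(c)] As $\zeta\to0$, the first column is bounded and the second is $o(1/|\zeta|)$.
\end{enumerate}

We need bounds that are uniform in $\alpha$. They are of Liouville--Green type \cite{Olver}, with the phase
\[
 \Theta_\alpha(\zeta)=\zeta\sqrt{1-\alpha^2/\zeta^2}+\alpha\arcsin(\alpha/\zeta),\qquad\zeta\in\C\setminus[-|\alpha|,|\alpha|],
\]
defined with principal branches. Note that $\Theta_\alpha'=\sqrt{1-\alpha^2/\zeta^2}$, that $\Theta_\alpha(\zeta)-\zeta\to0$ at infinity,
and that $\Theta_{nt}(n\zeta)=n\Theta_t(\zeta)$. The constants in the next two lemmas are absolute.

\begin{lemma}\label{lem:LG}
For $\Im\zeta\ge0$, $\zeta\ne0$ and $|\zeta|\ge2|\alpha|$,
\[
 |\zeta|^{-\alpha}|\vh(\zeta)|\le Ce^{-\Im\Theta_\alpha(\zeta)},\qquad
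 |\zeta|^{\alpha}|\vj(\zeta)|\le Ce^{\Im\Theta_\alpha(\zeta)} .
\]
\end{lemma}

\begin{proof}
By the recurrence relations for Bessel functions, $\zeta^{-\alpha}\vh$ and $\zeta^\alpha\vj$ both solve
\begin{equation}\label{ODE}
 \vu'=\begin{pmatrix}-\alpha/\zeta&1\\-1&\alpha/\zeta\end{pmatrix}\vu .
\end{equation}
The matrix has eigenvalues $\pm i\Theta_\alpha'(\zeta)$. It is diagonalized by $T(\alpha/\zeta)$, where $T$ is a fixed matrix function
that is analytic and invertible in the unit disk. Along any path in $|\zeta|\ge2|\alpha|$, the vector $\vv=T(\alpha/\zeta)^{-1}\vu$ therefore satisfies
\[
 \big|d\log|\vv|\big|\le|d\Im\Theta_\alpha|+C|\alpha|\,|\zeta|^{-2}|d\zeta| .
\]
The last term has a bounded integral along rays and circles. Since $\zeta\Theta_\alpha'(\zeta)$ lies in the same closed quadrant as
$\zeta$, the function $\Im\Theta_\alpha$ is nondecreasing along outward rays in the upper half-plane. It is also nondecreasing along circles as $\arg\zeta$ goes from $0$ to $\pi/2$.

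For fixed $\alpha$, Hankel's asymptotics give $|\zeta^{-\alpha}\vh|e^{\Im\zeta}\to(2\pi)^{-1/2}$ along each such ray. Integrating from
infinity gives the first bound. On the positive axis $\zeta^\alpha\vj=2\Re(\zeta^{-\alpha}\vh)$ is then bounded, and integrating along circles
gives the second bound in the first quadrant. The symmetry $\zeta\mapsto-\bar\zeta$ gives it in the second.
\end{proof}

\begin{lemma}\label{lem:int}
For all $\alpha>-1/2$ and $R>0$ we have $\int_{-R}^R|\vb_\alpha|^2d\xi\le C(R+1)$. If $\alpha\ge1$ and $|\xi|\le\alpha/2$, then
$\B_\alpha(\xi,\xi)\le C(e/4)^{2\alpha}$.
\end{lemma}

\begin{proof}
Both $|\vb_\alpha(\xi)|$ and $\B_\alpha(\xi,\xi)$ are even. Write $\vb_\alpha=(b_1,b_2)^T$. From \eqref{ODE} we get
\begin{equation}\label{Lommel}
 R\,\B_\alpha(R,R)=R|\vb_\alpha(R)|^2-2\alpha b_1(R)b_2(R)=\int_0^R|\vb_\alpha|^2d\xi ,
\end{equation}
where the second equality is checked by differentiation. By Lemma \ref{lem:LG} this is at most $CR$ when
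$R\ge2|\alpha|$. Since the integral increases with $R$, the first claim follows if $\alpha\le1$ or $R\ge\alpha/2$. For $\alpha\ge1$ and
$0<\xi\le\alpha/2$, the inequality $|J_\nu(\xi)|\le(\xi/2)^\nu/\Gamma(\nu+1)$ and Stirling's formula give
$|\vb_\alpha(\xi)|\le C(e/4)^\alpha$. This settles the remaining case, and by \eqref{Lommel} also the second claim.
\end{proof}

\subsection{The conformal map}

\begin{lemma}\label{lem:f}
Let $g$ be a smooth odd real function on $|z|=\delta$. If $t$ and $\|g-\Im f_0\|_{C^2}$ are small enough, then there is a
function $f$, analytic in $|z|<\delta$, of class $C^1$ in the closed disk and real on the real line, such that $f(0)=0$ and
\begin{gather}
 \Im\Theta_t(f(z))=g(z)\quad\text{for }|z|=\delta,\label{Dir}\\
 \|f-f_0\|_{C^1}\le C\big(t+\|g-\Im f_0\|_{C^2}\big).\label{fclose}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of functions $\sum c_ke^{ik\theta}$ on the circle, with norm $\sum(1+|k|)|c_k|$. Up to constants, this
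norm lies between the $C^1$ and $C^2$ norms. Let $X\subset\mathcal A$ be the real subspace on which all $c_k$ are real and $c_k=0$ for $k\le0$. The map
$f\mapsto\Im f$ is an isomorphism from $X$ onto the odd real functions in $\mathcal A$.

Now $f_0\in X$ is invertible in $\mathcal A$, and $\Theta_t(f)$ is $f$ times a power series in $t^2/f^2$ with real coefficients and constant
term one. So $(t,f)\mapsto\Im\Theta_t(f)$ is a smooth map from a neighborhood of $(0,f_0)$ in $\R\times X$ into the odd real functions in $\mathcal A$. At
$t=0$ it is the above isomorphism. The implicit function theorem finishes the proof.
\end{proof}

By \eqref{fclose} we may assume that $|f'-\pi\psi(0)|\le\pi\psi(0)/2$. Then $f$ is univalent, $|f(z)|\asymp|z|$, and $\Im f(z)$ has the sign of $\Im z$. With $F=nf$ put
\[
 W(z)=\Big(\frac z{F(z)}\Big)^\alpha e^{-nV(z)/2}.
\]
This function is analytic and zero free in the disk. On the real line it is positive, and $w_n=W^2|F|^{2\alpha}$. The parametrix is
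$\Psi(F)\operatorname{diag}(W^{-1},W)$, and we compare it with $Y$ by means of
\begin{equation}\label{E}
 E(z)=Y(z)\begin{pmatrix}W(z)&0\\0&W(z)^{-1}\end{pmatrix}\Psi(F(z))^{-1}.
\end{equation}

\begin{proposition}\label{prop:E}
Let $g$ and $f$ be as in Lemma \ref{lem:f}, and suppose that \eqref{Lg} holds. Then $E$ is analytic in $|z|<\delta$,
$\det E=1$, and $\|E(z)\|\le C$ for $|z|\le3\delta/4$.
\end{proposition}

\begin{proof}
The jumps of $Y$ and $\Psi$ cancel because $w_n=W^2|F|^{2\alpha}$, and their determinants agree. Multiplying out gives
\[
 \|E\|\le2\pi\big(|\vp|\,|W|\,|\vh(F)|+|\vq|\,|W|^{-1}|\vj(F)|\big).
\]
So $E=o(1/|z|)$ at the origin, and the singularity there is removable. Also, $E$ is continuous in the closed disk.

On the upper semicircle we have $|F|\ge cn\ge2|\alpha|$ and $|\vp|\,|W|\,|F|^\alpha=e^L$. By \eqref{Dir}, $\Im\Theta_\alpha(F)=ng+O(1)$, where the
error is present only for $\alpha<0$. Lemma \ref{lem:LG}, \eqref{pq} and \eqref{Lg} now give
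\[
 \|E\|\le Ce^{L-ng}+\frac C{\Im z}e^{ng-L}\le C|\Im z|^{-m},
\]
with an integer $m$ depending only on $V$. By symmetry the same bound holds on the lower semicircle. Apply the maximum principle to $(z^2-\delta^2)^mE(z)$.
\end{proof}

\section{The conformal map for real analytic $V$}\label{sec5}

In this section $V$ is real analytic on $\R$. We show that the function $g$ in \eqref{Lg} can be taken from the equilibrium problem.

\subsection{The equilibrium measure $\mu_t$}

Let $V_t=V-2t\log|x|$, and let $S_t$ be the support of $\mu_t$. Let $U_t$ be $\int\log|z-s|\,d\mu_t(s)$ plus the constant for which
$2U_t\le V_t$ on $\R$, with equality on $S_t$. We have $V_t\ge V-2t\log^+|x|$ and $\int V_t\,d\mu\to\int V d\mu$ as $t\to0$. The usual
compactness argument \cite[Section I.1]{ST} therefore shows that the sets $S_t$, $t\le1$, lie in a fixed interval $[-R,R]$, and that $\mu_t\to\mu$ weakly. For $t>0$ the origin is not in $S_t$.

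As in \cite{DKM}, stationarity of the energy under smooth deformations of the line gives
$(\int(z-s)^{-1}d\mu_t)^2=\int V_t'(s)(z-s)^{-1}d\mu_t$. In particular $\int V_t'd\mu_t=0$. It follows that
$z^2\big(\frac12V_t'(z)-\int(z-s)^{-1}d\mu_t\big)^2$ equals
\[
 Q_t(z)=\Big(\frac{zV'(z)}2-t\Big)^2-z^2\int\frac{V'(z)-V'(s)}{z-s}\,d\mu_t(s)-z\int V'd\mu_t .
\]
So $\mu_t$ has the density
\begin{equation}\label{psit}
 \psi_t(x)=\frac{\sqrt{\max(-Q_t(x),0)}}{\pi|x|}.
\end{equation}
We have $Q_t\to Q_0$ uniformly in a complex neighborhood of $[-R,R]\cup\{|z|\le2\delta\}$, and $Q_0=-z^2(f_0')^2$ in the disk. Hence for small $t$ the set $S_t$
consists of a bounded number of intervals, called bands, and it contains
\[
 \Sigma=\{x\in\R:\ \delta/2\le|x|\le3\delta/2\}.
\]
Put $v_t=U_t+t\log|z|-\frac12\Re V$. This function vanishes on $\Sigma$. So its restriction to the upper half-plane has an odd harmonic extension $g_t$ to the annulus $\delta/2<|z|<3\delta/2$.

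\begin{lemma}\label{lem:ft}
We have $\|g_t-\Im f_0\|_{C^2}\le Ct$ on $|z|=\delta$. The map $f_t$ given by Lemma \ref{lem:f} for $g=g_t$ satisfies \eqref{ft}.
\end{lemma}

\begin{proof}
The function $U_t+t\log|z|-U$ is nonpositive on $S$ and nonnegative on $S_t$. Let $G_K$ denote the Green function of the complement of $K$. The maximum principle gives
\[
 -t\,G_{S_t}(z,0)\le U_t(z)+t\log|z|-U(z)\le t\,G_S(z,\infty).
\]
Since $G_{S_t}\le G_\Sigma$, the harmonic function $g_t-\Im f_0$ is $O(t)$ in the annulus. This proves the first claim.

The second is clear for $t=0$, so let $t>0$. Extend $\Im\Theta_t$ from the upper half-plane to a function that is invariant under conjugation. From the formula for
$\Theta_t'$, this function is negative on $(-t,t)$, vanishes on the rest of $\R$, and is subharmonic with Riesz measure
\[
 t\delta_0+\pi^{-1}\sqrt{(1-t^2/\xi^2)_+}\,d\xi .
\]
Let $\tilde v$ be its composition with $f_t$. Each of $v_t$ and $\tilde v$ is nonpositive on $(-\delta,\delta)$. After subtraction of $t\log|z|$,
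each is continuous and subharmonic, and is harmonic away from the real points at which it vanished. They agree on $|z|=\delta$ by \eqref{Dir}.
The open set where $v_t-\tilde v>0$ contains no real zero of $\tilde v$. So $v_t-\tilde v$ is subharmonic there, and the set is empty by the
maximum principle. Exchanging the roles gives $v_t=\tilde v$. Equality of the Riesz measures is \eqref{ft}.
\end{proof}

We claim that for all intervals $J\subset I$ contained in a band,
\begin{equation}\label{doubling}
 \sup_I\psi_t\le C_0\Big(\frac{|I|}{|J|}\Big)^{C_0}\frac1{|J|}\int_J\psi_t\,dx,
\end{equation}
with $C_0$ depending only on $V$. By Hurwitz's theorem $Q_t$ has two zeros in $|z|\le\delta/2$. By \eqref{ft} they are $a=f_t^{-1}(-t)$ and
$b=f_t^{-1}(t)$, so $|a|\asymp b$. Let $z_j$ be the other zeros near $[-R,R]$; their number is bounded. By \eqref{psit},
\[
 \psi_t(x)\asymp\sqrt{1-b/x}\,\prod_j|x-z_j|^{1/2}\qquad\text{for }x\in S_t,\ x>0,
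\]
and the same holds for $x<0$ with $a$ in place of $b$. For each factor there is a point $x_*\in I$ such that, on $I$, the factor is at least
$c(|x-x_*|/|I|)^{1/2}$ times its maximum over $I$. For the first factor this follows from concavity. For the others, take the point of $I$ nearest to $z_j$. At least half of
$J$ is at distance $c|J|$ or more from all these points, and \eqref{doubling} follows.

\subsection{Bounds for the Christoffel function}

The next lemma uses the familiar device of placing zeros at centers of mass, see \cite{Totik}.

\begin{lemma}\label{lem:disc}
Let $\nu$ be a measure of integer mass on a compact interval $B$, with a density that satisfies \eqref{doubling}. There is a monic
polynomial $P$ of degree $\nu(B)$ such that $D(z)=\log|P(z)|-\int\log|z-s|\,d\nu(s)$ satisfies
\[
 D\le C\ \text{ on }\R,\qquad |D(z)|\le\int_B\frac{ds}{|z-s|}\ \text{ off }\R .
\]
Here $C$ depends only on $C_0$.
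\end{lemma}

\begin{proof}
Divide $B$ into consecutive cells of mass one, and put a zero at the center of mass of each. The distribution functions of the
zeros and of $\nu$ differ by at most one, so integration by parts gives the second bound.

By \eqref{doubling}, the density on an interval $I$ is at most $C_0\nu(I)/|I|$. Hence a subinterval that carries half the mass of $I$ has length at least
$|I|/(2C_0)$. Also $\nu(I)/\nu(J)\le C_0(|I|/|J|)^{C_0+1}$ for $J\subset I$.

Fix $x\in\R$. By Taylor's formula, a cell $I$ contributes at most $|I|^2/\operatorname{dist}(x,I)^2$ to $D(x)$. If
$\operatorname{dist}(x,I)\le|I|$, it contributes at most $C$ by the bound on the density. Let $I_1,I_2,\dots$ be the cells to the right of the cell nearest to $x$, and put
$\ell_m=|I_1|+\dots+|I_m|$. For $m\ge2$ we have $\operatorname{dist}(x,I_m)\ge\ell_{m-1}\ge\ell_m/(2C_0)$. Furthermore,
\[
 \frac{|I_m|}{\ell_m}\le Cm^{-1/(C_0+1)},\qquad
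 \sum_{N<m\le2N}\frac{|I_m|}{\ell_m}\le\frac{\ell_{2N}}{\ell_N}\le2C_0,
\]
where we set $|I_m|=0$ beyond the last cell. Summing over dyadic $N$ gives $\sum(|I_m|/\ell_m)^2\le C$. The cells to the left are treated in the same way.
\end{proof}

\begin{proposition}\label{prop:gt}
The estimate \eqref{Lg} holds with $g=g_t$.
\end{proposition}

\begin{proof}
We have $w_n=|x|^{2(\alpha-nt)}e^{-nV_t}$, where $-1/2<\alpha-nt\le0$. By \eqref{pk} we must show that
\[
 \log k_n(z,\bar z)=2nU_t(z)+O(\lambda(z)),\qquad |z|=\delta,\ \Im z>0 .
\]

\noindent\emph{Lower bound.} On each band that does not contain $\delta$, multiply $n\mu_t$ by a constant so as to round its mass up to an integer. On
the band that contains $\delta$, multiply it by the constant that makes the total mass $n-2$. The result is $n\mu_t+\sigma_+-\sigma_-$, where
$\sigma_\pm\ge0$ have bounded mass, $\sigma_-$ has bounded density, and $\sigma_-(\R)=\sigma_+(\R)+2$. Apply Lemma \ref{lem:disc} on each band. A constant multiple $P$ of the product of the
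resulting polynomials satisfies
\[
 |P(x)|\le\frac{Ce^{nU_t(x)}}{1+x^2}\quad(x\in\R),\qquad \log|P(z)|\ge nU_t(z)-C\lambda(z)\quad(|z|=\delta).
\]
So $\int x^2|P|^2w_n\le C$, and we test \eqref{extremal} with a multiple of $zP(z)$.

\smallskip\noindent\emph{Upper bound.} This is a Szeg\H{o} type estimate, cf.\ \cite{Widom}. Let $P$ be as in \eqref{extremal} and put
$v=\log|P|-nU_t$. Then $\int_{S_t}e^{2v}dx\le C$. Moreover $v\le h$, where $h$ is the bounded harmonic function in $\overline\C\setminus S_t$ with boundary values $\max(v,0)$.

The harmonic measure at infinity has density $\omega(x)=\pi^{-1}\prod|x-c_j|\prod|x-e_k|^{-1/2}$ on $S_t$, where the $e_k$ are the endpoints
of the bands and there is one $c_j$ in each gap. Its logarithmic potential is $G_{S_t}(\cdot,\infty)+\log\operatorname{cap}S_t$. Hence
\[
 \int_{S_t}\omega\log\omega\,dx=\sum_jG_{S_t}(c_j,\infty)-\log(\pi\operatorname{cap}S_t)\le C,
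\]
because $\Sigma\subset S_t\subset[-R,R]$ and the number of gaps is bounded. Since $2\max(v,0)\le e^{2v}/\omega+\log^+\omega$ and $\omega\log\omega\ge-1/e$, we get $h(\infty)\le C$.
Harnack's inequality in $\overline\C\setminus[-R,R]$ gives $h(i)\le C$.

Finally, write $h(z)$ for $|z|=\delta$ as a Poisson integral over $\R$. The part over $\R\setminus\Sigma$ is at most $Ch(i)$. On $\Sigma$ we have
$e^{2h}\le1+e^{2v}$, so by Jensen's inequality the part over $\Sigma$ is at most $\frac12\log(1+C/\Im z)$. Thus $v(z)\le C\lambda(z)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec6}

For part (a), take $g$ from Proposition \ref{prop:g}. For part (b), take $g=g_t$ and use Lemma \ref{lem:ft} and Proposition \ref{prop:gt}. In both cases
Lemma \ref{lem:f} gives a map $f$ with the stated properties, and Proposition \ref{prop:E} applies.

Put $\va(x)=\vb_\alpha(F(x))$. The first column of \eqref{E} says that $\vp W=E\,\vj(F)$. Thus $\sqrt{w_n}\,\vp=E\va$ on the real line. By \eqref{CD} and $\det E=1$,
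\[
 K_n(x,y)=\frac{\det\big(E(y)^{-1}E(x)\va(x),\,\va(y)\big)}{x-y}.
\]
Comparing with \eqref{Bessel}, we obtain
\begin{equation}\label{error}
 K_n(x,y)-\sqrt{F'(x)F'(y)}\,\B_\alpha(F(x),F(y))=\det\big(A(x,y)\va(x),\,\va(y)\big),
\end{equation}
where
\[
 A(x,y)=\frac1{x-y}\left[E(y)^{-1}E(x)-\frac{(x-y)\sqrt{f'(x)}\sqrt{f'(y)}}{f(x)-f(y)}\begin{pmatrix}1&0\\0&1\end{pmatrix}\right].
\]
The bracket is analytic and bounded by $C$ for complex $|x|,|y|\le3\delta/4$, and it vanishes for $x=y$. By Cauchy's estimate, $A$ is analytic and
\begin{equation}\label{Abound}
 \|A(x,y)\|\le C\qquad\text{for complex }|x|,|y|\le\delta/2 .
\end{equation}
This proves \eqref{main}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec7}

We use the following theorem of Goldman \cite{Goldman} and Lyons \cite{Lyons}. If $0\le K\le K'\le1$ are trace class operators, then the corresponding
determinantal processes can be coupled so that the first is contained in the second. In particular their total variation distance is at most $\tr(K'-K)$.

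\begin{lemma}\label{lem:TV}
For any trace class operators $0\le K,K'\le1$, the total variation distance between the corresponding determinantal processes is at most the trace norm $\|K-K'\|_1$.
\end{lemma}

\begin{proof}
Let $D_\pm$ be the positive and negative parts of $D=K'-K$. For an integer $m\ge2$ put $\theta=1-1/m$ and $K_j=\theta(K+jD/m)$, $0\le j\le m$. The operator
$K_j+\theta D_+/m$ is at most $1$, and it dominates both $K_j$ and $K_{j+1}$. So the processes of $K_j$ and $K_{j+1}$ are at distance at most
$\|D\|_1/m$. Adding these distances and those from $K$ to $K_0$ and from $K_m$ to $K'$, we get $\|D\|_1+(\tr K+\tr K')/m$. Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
For bounded $n$ there is nothing to prove. Let $\alpha\le\varepsilon n$ and $r\le\delta/4$. The left side of \eqref{error} is the difference between the kernels of the two processes. By
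\eqref{Abound}, $A=\sum A_{jk}x^jy^k$ with $\|A_{jk}\|\le C(2/\delta)^{j+k}$. This writes \eqref{error} as a sum of rank one kernels. Its trace norm on $L^2(-r,r)$ is at most
\[
 C\sum_{j,k}2^{-j-k}\int_{-r}^r|\va(x)|^2dx\le\frac Cn\int_{-Cnr}^{Cnr}|\vb_\alpha(\xi)|^2d\xi\le C\Big(r+\frac1n\Big),
\]
by Lemma \ref{lem:int}. Now apply Lemma \ref{lem:TV}.

Let $\alpha>\varepsilon n$. We show that both sets are empty with probability $1-O(1/n)$. We have $w_n\ge C^{-n}$ on $[1,2]$, and
$|P(x)|^2\le C^n\int_1^2|P|^2$ for $|x|\le1$ and $\deg P<n$. So $K_n(x,x)\le C^n|x|^{2\varepsilon n}\le2^{-n}$ for $|x|\le r_0$, if $r_0$ is small. We may also
assume that $|f_0(\pm r_0)|\le\varepsilon/2$. By Lemma \ref{lem:int}, the expected number of Bessel points in $F((-r,r))$ is then at most $C\alpha(e/4)^{2\alpha}\le C/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Here $\alpha$ and $r$ are fixed and $n\to\infty$. We may pass to a subsequence along which $d_{n,\alpha}(r;F_n)$ has a limit, and assume that this limit is less than one. The number of eigenvalues in
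$(0,x)$ is $n\mu([0,x])+o(n)$ in probability. The number of Bessel points in $(0,\xi)$ is $\xi/\pi+o(\xi)$ in probability as $\xi\to\infty$, since its variance is at most its mean. Hence $F_n/n\to f_0$ pointwise on $[0,r]$, and by monotonicity uniformly.

Fix a smooth nondecreasing function $\Phi_0$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. Put $\Phi(x)=\Phi_0(x/r)$ and
\[
 Z=\prod_je^{2\pi i\Phi(x_j)} .
\]
This statistic has modulus one and depends only on the points in $(r/2,r)$. It suffices to show that its two expectations differ by at least $cr+o(1)$, with an absolute constant $c$.

\smallskip\noindent\emph{The eigenvalues.} We use a theorem of Breuer and Duits \cite{BD}. Suppose that the off-diagonal and diagonal recurrence coefficients of index $n+k$ tend to $1$ and $0$ for each fixed $k$,
and that all moments of $K_n(x,x)dx$ outside some compact set are $o(1/n)$. Then, for bounded $\Phi\in C^1$, the centered sum $\sum\Phi(x_j)$ is asymptotically normal with variance
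\[
 \sigma^2=\sum_{k\ge1}k\hat\Phi_k^2,\qquad \hat\Phi_k=\frac1\pi\int_0^\pi\Phi(2\cos\theta)\cos k\theta\,d\theta .
\]
For $|x|^{2\alpha}e^{-nx^2/2}$ the diagonal coefficients vanish, and the squared off-diagonal coefficient of index $j$ is $j/n$ for even $j$ and $(j+2\alpha)/n$ for odd $j$. The
condition on the moments follows from \eqref{BW}. Integrating by parts once and twice gives
\[
 |\hat\Phi_k|\le\frac{|\sin(k\pi/2)|+Ckr}{\pi k},\qquad|\hat\Phi_k|\le\frac C{k^2r}.
\]
Use the first bound for $k\le1/r$ and the second for $k>1/r$. Then $\sigma^2\le(2\pi^2)^{-1}\log(1/r)+C$, and $|\mathbb EZ|\to e^{-2\pi^2\sigma^2}\ge cr$.

\smallskip\noindent\emph{The Bessel process.} Only the points in $I_n=F_n((r/2,r))$ matter, and both endpoints of $I_n$ are of order $n$. By Hankel's asymptotics,
$\vb_\alpha(\xi)=N(\xi)\vb_0(\xi-\pi\alpha/2)$ for $\xi>0$, where $N$ is analytic in the right half-plane and differs from the identity by $O(1/\xi)$. Being a quotient of
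fundamental matrices of the trace free systems \eqref{ODE}, $N$ has determinant one. So $\B_\alpha-\B_0$ has the form \eqref{error}, with bounded $\va$, and with
$A=O(n^{-2})$ on a disk concentric with $I_n$ whose diameter is a fixed multiple, greater than one, of $|I_n|$. These constants may depend on $\alpha$ and $r$. As in part (a), the trace norm on $I_n$ is $O(1/n)$. By Lemma \ref{lem:TV} we may
replace the Bessel process by the sine process $\{\xi_j\}$.

Let $\tilde\Phi=\Phi\circ F_n^{-1}$ on $I_n$, extended by $0$ to the left and by $1$ to the right. Translating all points by $\pi/2$ preserves their law, and it multiplies $Z$ by $e^{2\pi iX}$, where
\[
 X=\sum_j\chi(\xi_j),\qquad\chi(\xi)=\tilde\Phi(\xi+\pi/2)-\tilde\Phi(\xi)\ge0 .
\]
We have $\mathbb EX=\pi^{-1}\int\chi=1/2$. Also $\operatorname{Var}X\le\pi^{-1}\int\chi^2\le\frac12\sup\chi$, which tends to zero because $F_n/n\to f_0$ uniformly. Hence
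$\mathbb EZ=-\mathbb EZ+o(1)$, so $\mathbb EZ\to0$. This completes the proof.
\end{proof}

\end{document}
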